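\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Rational normal curves secant to five linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide, for all $n$ and for arbitrary dimensions, when at most five generic linear spaces in $\PP^n$ admit a rational normal curve meeting each of them in the maximal number of points. The curve exists exactly when a system of Horn type inequalities holds and the dimensions avoid one explicit infinite family. The inequalities are necessary for any number of spaces. The main tool, also valid for any number of spaces, is a Cremona type symmetry of the obstruction space.
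\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda_1,\ldots,\Lambda_s$ be generic linear spaces in the complex projective space $\PP^n$, with
\[
\dim\Lambda_i=a_i-1,\qquad 1\le a_i\le n-1 .
\]
A rational normal curve (a \emph{rnc}) meets $\Lambda_i$ in at most $a_i$ points. We call it \emph{maximally secant} if it meets every $\Lambda_i$ in $a_i$ distinct points, and we ask when such a curve exists. Counting parameters gives the necessary condition
\begin{equation}\label{count}
\sum a_i(n-a_i)\le (n-1)(n+3).
\end{equation}

For points this condition is sufficient, by Veronese's theorem on the rnc through $n+3$ points. Carlini and Catalisano \cite{CC07} treated points together with codimension two spaces, found that \eqref{count} is no longer sufficient, and asked for an equally comprehensive result for spaces of mixed dimensions. Their motivation was that maximally secant curves produce special linear systems and defective Segre--Veronese varieties. In \cite{CC09} they obtained partial answers, for instance for points together with spaces spanning a hyperplane, and for most unions of lines. More recently, Cela and Lian \cite{CL} solved the interpolation problem for rational curves of any degree with a secancy condition along one linear space.

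We shall see that the curve always exists when $s\le4$. The problem really starts with five spaces, which is also where the projective classification of configurations becomes wild. Here we solve this case completely. The right substitute for \eqref{count} is the following condition.

\begin{quote}
(H) \emph{If $U_1,\ldots,U_s\subset\CC^n$ are generic subspaces of codimensions $a_1,\ldots,a_s$, then every non-zero subspace $S\subset\CC^n$ satisfies}
\[
\sum a_i\dim(S\cap U_i)\le (n+2)\dim S-3 .
\]
\end{quote}

This is a finite list of inequalities, indexed by non-zero products of Schubert classes as in Horn's problem. The choice $S=\CC^n$ gives \eqref{count}.

\medskip
\noindent{\bf Theorem \ref{final}.} {\it Let $s\le5$. There is a rnc maximally secant to $\Lambda_1,\ldots,\Lambda_s$ if and only if {\rm (H)} holds and we are not in the case
\[
s=5,\qquad \sum a_i=2n+2,\qquad 2\le a_i\le n-2\ \mbox{ for all } i .
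\]}

Both parts of the criterion are needed. Two $\PP^5$'s, two $\PP^3$'s and a plane in $\PP^{10}$ satisfy \eqref{count}, but $S=U_1+U_2$ violates (H), as $95>93$. On the other hand, four $\PP^{k-1}$'s and a line in $\PP^{2k}$ satisfy (H) for every $k\ge3$, and admit no curve.

Several of our results hold for every $s$. Condition (H) is always necessary (Proposition \ref{necessary}). With $S=U_1+U_2$ it explains the non-existence result of \cite{CC07} for two codimension two spaces and four points. We also settle all the cases with $\sum a_i=2n+2$ (Proposition \ref{selfass}). We do not obtain a full classification for $s\ge6$, and Proposition \ref{isotropic} shows that new exceptions appear there.

The obstructions to existence are polynomials $F(x,y)$ vanishing on $s$ square grids. When each grid collapses to a point, we turn them into differential operators on $\PP^1$. These can be transformed by the Weyl group of a star shaped graph, much as plane linear systems are by quadratic transformations (Theorem \ref{cremona}). A reflection may be blocked by a resonance, but we show that for five spaces a resonance lets us degenerate to a smaller problem. Two families of Weyl orbits remain, and a first order deformation of one grid disposes of them.

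The transformations themselves are the addition and the middle convolution of Katz \cite{Katz}. Their link with star shaped root systems is due to Crawley-Boevey \cite{CB}, and their form for scalar operators to Oshima \cite{Oshima}. The view of them as Cremona transformations of a noncommutative surface is due to Rains \cite{Rains}. We also use Schofield's theory of general quiver representations \cite{Sch}, a theorem of Eisenbud and Harris \cite{EH}, and the Gale transform \cite{EP}.

Section \ref{notation} translates the problem and proves the degeneration lemma. Section \ref{self} deals with the case $\sum a_i=2n+2$. The main theorem is proved in Section \ref{main}. Sections \ref{app} and \ref{remarks} concern configurations with more spaces.

\section{Notation and basic facts}\label{notation}

For vectors $\gamma=(n_\gamma,m_\gamma;c_\gamma)\in\mathbb{R}^2\times\mathbb{R}^s$ we set
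\begin{gather*}
\langle\gamma,\eta\rangle=c_\gamma\cdot c_\eta-n_\gamma m_\eta,\qquad q(\gamma)=\langle\gamma,\gamma\rangle,\\
(\gamma,\eta)=\langle\gamma,\eta\rangle+\langle\eta,\gamma\rangle,\qquad
\{\gamma,\eta\}=\langle\gamma,\eta\rangle-\langle\eta,\gamma\rangle=m_\gamma n_\eta-n_\gamma m_\eta .
\end{gather*}
Let $V$ be the hyperplane where the entries of $c_\gamma$ add up to $n_\gamma+m_\gamma$.

A \emph{representation} is a collection $M=(U\to Q_i)$ of $s$ linear maps. Its \emph{dimension} is the vector $\gamma\in V$ with $n_\gamma=\dim U$ and $c_\gamma=(\dim Q_i)$. Then $\langle\ ,\ \rangle$ is the Euler form $\dim\Hom-\dim\Ext$, and higher Ext groups vanish. The standard resolution gives
\begin{equation}\label{extformula}
\Ext(M,M')^*=\ker\Big(U\otimes U'^{\perp}\to\bigoplus Q_i\otimes Q_i'^*\Big),
\end{equation}
where $U'^\perp\subset\bigoplus Q_i'^*$ is the annihilator of the image of $U'$.

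The simple roots are $\rho_0=(1,-1;0)$ and $\rho_i=(0,1;e_i)$. The reflections $s_j\gamma=\gamma-(\gamma,\rho_j)\rho_j$ generate the Weyl group $W$. Explicitly, $s_0$ exchanges $n$ and $m$, while $s_i$ replaces $c_i$ by $n-c_i$ and $m$ by $m+n-2c_i$. Recall that $s_j$ permutes the positive real roots other than $\rho_j$. Hence a positive real root $(n,m;c)$ not of the form $\rho_0$, $\rho_i$ or $\rho_0+\rho_i$ satisfies
\begin{equation}\label{rootbound}
n,m\ge1,\qquad c_i\le\min(n,m)\ \mbox{ for all } i.
\end{equation}

Write $\ext(\gamma,\eta)$ for the generic value of $\dim\Ext$. Write $\sigma\into\gamma$, respectively $\gamma\onto\sigma$, if the generic representation of dimension $\gamma$ has a subrepresentation, respectively a quotient, of dimension $\sigma$. The same is then true of every representation of dimension $\gamma$, so both relations are transitive. We use the following facts from \cite{Kac} and \cite[Theorems 3.3, 5.2, 6.1]{Sch}.

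\begin{itemize}
\item[(Q1)] $\sigma\into\gamma$ if and only if $\ext(\sigma,\gamma-\sigma)=0$.
\item[(Q2)] Let $\sigma$ be the rank of the generic map between generic representations of dimensions $\gamma$ and $\eta$. Then $\gamma\onto\sigma\into\eta$ and $\ext(\gamma,\eta)=-\langle\gamma-\sigma,\eta-\sigma\rangle$.
\item[(Q3)] The dimensions of the indecomposable summands of the generic representation of dimension $\gamma$, called the \emph{summands} of $\gamma$, are Schur roots. A Schur root either has $q\le0$ or is \emph{exceptional}: it is a positive real root whose generic representation $R$ has $\Hom(R,R)=\CC$ and $\Ext(R,R)=0$.
\item[(Q4)] If $\beta$ is a Schur root and $\sigma\into\beta$ with $\sigma\ne0,\beta$, then $\{\sigma,\beta\}>0$.
\end{itemize}

A \emph{type} is an integer vector $\alpha=(n,m;a)$ with $n,a_i\ge0$ and
\[
N:=\sum a_i=n+m+2 .
\]
Each configuration of linear spaces has a type, and \eqref{count} reads $q(\alpha)\ge3$. Put $\alpha_-=(n,m+2;a)$ and $\alpha_+=(n+2,m;a)$. These vectors lie in $V$, and $\langle\alpha_-,\cdot\,\rangle=\langle\alpha,\cdot\,\rangle$, $\langle\,\cdot,\alpha_+\rangle=\langle\,\cdot,\alpha\rangle$. Condition (H) takes the following form, which makes sense for all types:
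\[
\langle\sigma,\alpha\rangle\ge3\quad\mbox{ whenever }\sigma\into\alpha_-\mbox{ and } n_\sigma>0 .
\]

Let $\cP_k$ be the space of polynomials of degree less than $k$ in one variable. Let $D=(D_1,\ldots,D_s)$ consist of disjoint subschemes of $\mathbb{A}^1$ of lengths $a_i$. We call $D$ \emph{osculating} if $D_i=a_ip_i$ for distinct points $p_i$. Define
\begin{gather*}
M_k(D)=(\cP_k\to\cO(D_i)),\\
H(\alpha,D)=\{F(x,y)\in\cP_n\otimes\cP_m : F\mbox{ vanishes on each }D_i\times D_i\}.
\end{gather*}
Let $h(\alpha)$ be the generic, hence minimal, value of $\dim H(\alpha,D)$. Clearly $h$ is symmetric in $n$ and $m$. Every $F\in H(\alpha,D)$ is divisible by $x-y$, because $F(t,t)$ has degree at most $N-4$ and $N$ zeros. So $h(\alpha)>0$ forces $n,m\ge2$.

If $f$ is the equation of $\bigcup D_i$, the pairing $\sum\operatorname{Res}\,(g_1g_2\,dt/f)$ makes each $\cO(D_i)$ self-dual and gives $\cP_k^\perp=\cP_{N-k}$. By \eqref{extformula},
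\begin{equation}\label{duality}
H(\alpha,D)=\Ext(M_n(D),M_{n+2}(D))^* .
\end{equation}

\begin{lem}\label{criterion}
A generic configuration of type $\alpha$ has a maximally secant rnc if and only if $h(\alpha)=0$.
\end{lem}
\begin{proof}
For $m\le0$ both statements hold, the first by Veronese's theorem. Let $m>0$. Choose $a_i$ vectors spanning each $\Lambda_i$. They are the columns of a matrix whose row space is a point of the Grassmannian $G(n+1,\CC^N)$. The family of all pairs consisting of a rnc and a configuration maximally secant to it is irreducible. So the curve exists generically if and only if the map
\[
(g,D)\mapsto g\cdot\cP_{n+1}|_D\in G(n+1,\CC^N),\qquad g\in\prod GL(a_i),
\]
is dominant, where $D$ consists of $N$ distinct ordered points.

The cotangent space at $\cP_{n+1}|_D$ is $\cP_{n+1}\otimes\cP_{m+1}$. An element $\Xi$ annihilates the image of the differential if and only if it vanishes on each $D_i\times D_i$ and $\partial_x\Xi(p,p)=0$ at the $N$ points $p$. As $N>n+m$, such a $\Xi$ is divisible by $(x-y)^2$. Hence the annihilator is $(x-y)H(\alpha,D)$, and we conclude by generic smoothness.
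\end{proof}

\begin{prop}\label{necessary}
If $h(\alpha)=0$, then {\rm (H)} holds.
\end{prop}
\begin{proof}
Take $D$ generic and $S\subset M_n(D)$ of dimension $\sigma$, with $n_\sigma>0$. By \eqref{duality}, $\Ext(S,M_{n+2}(D))=0$. Multiplication by $1,t,t^2$ gives three independent maps $S\to M_{n+2}(D)$. Thus $\langle\sigma,\alpha\rangle\ge3$.
\end{proof}

\begin{lem}\label{osculating}
Let $D$ be osculating, let $M=M_k(D)$ have dimension $\gamma$, and let $R$ be the generic representation of an exceptional root $\rho$.
\begin{itemize}
\item[(a)] If $M$ has a subrepresentation of dimension $\sigma$, then $\sigma\into\gamma$.
\item[(b)] If $\ext(\gamma,\rho)=0$, then $\Ext(M,R)=0$. If $\ext(\rho,\gamma)=0$, then $\Ext(R,M)=0$.
\item[(c)] If $\gamma=\rho$, then $M\simeq R$.
\end{itemize}
\end{lem}
\begin{proof}
(a) A subrepresentation gives a point of $G(n_\sigma,\cP_k)$ lying on $s$ Schubert varieties, taken with respect to osculating flags at distinct points. Such varieties meet properly \cite[Theorem 2.3]{EH}. So the product of their classes is not zero, and their generic translates meet.

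(b) Suppose $\Ext(M,R)\ne0$ and take $S\subset M$ minimal with $\Ext(S,R)\neq0$. Every $J\subset R$ has $\Ext(J,R)=0$, so the kernel of a non-zero map $S\to R$ would contradict minimality. Thus $\langle\dim S,\rho\rangle<0$, and (a) gives $\ext(\gamma,\rho)\ne0$. The second claim is dual.

(c) Since $q(\rho)=1$, there is a non-zero map $M\to R$. Its rank $\sigma$ satisfies $\sigma\into\rho$ and $\rho-\sigma\into\rho$. By (Q4), $\sigma=\rho$.
\end{proof}

An exceptional root $\rho\ne\rho_0$ is \emph{removable} from $\alpha$ if $\alpha_-\onto\rho\into\alpha_+$. Equivalently, $\alpha'=\alpha-\rho$ is a type and $\ext(\alpha'_-,\rho)=\ext(\rho,\alpha'_+)=0$.

\begin{lem}\label{remove}
Let $\rho$ be removable from $\alpha$ and let $\alpha'=\alpha-\rho$. Then $h(\alpha)\le h(\alpha')$. Moreover, if $\alpha$ satisfies {\rm (H)}, so does $\alpha'$.
\end{lem}
\begin{proof}
Let $D''$ be osculating with lengths $c_\rho$, so that $R=M_{n_\rho}(D'')$ is generic. For $D'$ of type $\alpha'=(n',m';a')$ put $M'_-=M_{n'}(D')$ and $M'_+=M_{n'+2}(D')$. By Lemma \ref{osculating},
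\[
\Ext(M'_-,R)=\Ext(R,M'_+)=0
\]
when $D'$ is osculating, and hence also when it is generic.

Take $D'$ generic and $D_i=D_i'\cup\epsilon^2D''_i$. Given $k\geq0$, identify $\cO(D_i)$ with $\cO(D'_i)\oplus\cO(D''_i)$ by $g\mapsto(g(t),\epsilon^{1-2k}g(\epsilon^2t))$. As $\epsilon\to0$, the image of $\epsilon^{2(k-j)-1}t^j$ tends to $(0,t^j)$ for $j<k$, and the image of $t^j$ tends to $(t^j,0)$ for $j\ge k$. Use $k=n_\rho$ for the variable $x$ and $k=m_\rho$ for $y$. Then the map $\cP_n\otimes\cP_m\to\bigoplus\cO(D_i\times D_i)$ tends to a direct sum of four maps. By \eqref{extformula}, their kernels embed in
\[
\Ext(R,R)^*,\quad \Ext(M'_-,R)^*,\quad \Ext(R,M'_+)^*,\quad H(\alpha',D').
\]
This proves the inequality.

Now suppose that $\alpha'$ violates (H), and take $D'$ osculating. The proof of Proposition \ref{necessary} shows that some $S\subset M'_-$ satisfies $\langle\dim S,\alpha'\rangle\le2$ and $\Ext(S,M'_+)\ne0$. Take $S$ minimal with these two properties, of dimension $\sigma$. It is not projective, so $n_\sigma>0$. Every $J\subset R$ has $\Ext(J,M'_+)=0$, hence $\langle\dim J,\alpha'\rangle\ge0$. So the kernel of any map $S\to R$ has both properties, and $\Hom(S,R)=0$. Therefore $\langle\sigma,\alpha\rangle\le2$, while $\sigma\into\alpha'_-\into\alpha_-$. Thus $\alpha$ violates (H).
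\end{proof}

\section{The self-associated case}\label{self}

Here $N=2n+2$, that is $m=n$. Classically, $2n+2$ points on a rnc are self-associated \cite{EP}. For us, the consequence is that $H(\alpha,D)$ may contain skew polynomials.

Order the entries so that $a_1\ge a_2\ge\cdots$, adding zeros if necessary. As long as $n\ge2$, $a_2\ge1$ and $a_1+a_2>n$, subtract $(1,1;e_1+e_2)$ from the type and reorder. We say that this procedure \emph{stalls} if it ends with $n\ge2$ and $a_1+a_2\le n$.

\begin{prop}\label{selfass}
Let $\alpha$ be a type with $m=n$. Then $h(\alpha)>0$ if and only if the procedure stalls. For $s=5$ this happens if and only if $2\le a_i\le n-2$ for all $i$.
\end{prop}
\begin{proof}
The root subtracted at each step is removable. Indeed, a non-zero linear form on $\CC^n$ factors through generic maps to both $\CC^{a_1}$ and $\CC^{a_2}$. Also, $\sum_{i\ge3}a_i<n+2$, so a non-zero vector of $\CC^{n+2}$ is killed by all the maps with $i\ge3$. If the procedure ends with $n\le1$ or $a_2=0$, the last type has $h=0$, and so does $\alpha$ by Lemma \ref{remove}.

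Suppose it stalls at $\alpha^\circ=(k,k;b)$. Then $1\le b_2\le\min(b_1,k-b_1)$, and
\[
\sum b_i(b_i-1)\le b_1(b_1-1)+(b_2-1)(2k+2-b_1)\le k(k-1)-2 .
\]
The last inequality is immediate for $b_1\le k/2$. For $k/2\le b_1\le k-1$ it follows by replacing $b_2$ with $k-b_1$ and using convexity. So $\bigwedge^2U\to\bigoplus\bigwedge^2Q_i$ has a non-zero kernel for every representation of dimension $\alpha^\circ_-$. Since $M_n(D)$ contains such a representation, $H(\alpha,D)\neq0$.

Let $s=5$. If $2\le a_i\le n-2$ for all $i$ and $a_1+a_2>n$, then $a_1,a_2\ge3$ and the other entries are at most $n-3$. So these bounds persist at each step, and the procedure stalls. Conversely, $\alpha^\circ$ has $b_5\ge(2k+2)-2k=2$, hence $b_1\le k-2$, and undoing a step preserves the bounds.
\end{proof}

\begin{cor}\label{persist}
Let $\rho$ be removable from $\alpha$. If $\alpha-\rho=(n',n';a')$ and $h(\alpha-\rho)>0$, then $n_\rho=m_\rho$.
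\end{cor}
\begin{proof}
The procedure for $\alpha'=\alpha-\rho$ stalls at some $\alpha^\circ=(k,k;b)$. As $\alpha^\circ_-\into\alpha'_-$ and $\alpha'_+\onto\alpha^\circ_+$, both $\langle\alpha^\circ,\rho\rangle$ and $\langle\rho,\alpha^\circ\rangle$ are non-negative. Let $\ell=\max(n_\rho,m_\rho)$. The entries of $c_\rho$ are at most $\ell$, so
\[
k\ell\le b\cdot c_\rho\le(b_1-b_2)\ell+b_2(n_\rho+m_\rho)\le k\ell-b_2|n_\rho-m_\rho| .\qedhere
\]
\end{proof}

\section{General results}\label{main}

We first construct the Cremona symmetry, for any $s$. Fix distinct points $p_1,\ldots,p_s\in\CC$. Let $X,Y$ be homogeneous coordinates on $\PP^1$, and trivialize $\cO(\nu)$ over $\mathbb{A}^1$ by $Y^\nu$. Put $[z]_k=z(z-1)\cdots(z-k+1)$, with $[z]_k=1$ for $k\le0$.

Let $\alpha=(n,m;a)$ be any integer vector with $\sum a_i=n+m+2$, and let $\lambda$ be an integral linear form on $V$. Set $\nu=\lambda(\rho_0)-1$ and $\mu_i=-\lambda(\rho_i)$. We define $\cL(\alpha,\lambda)$ as the space of differential operators
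\[
L:\cO(\nu)\to\cO(\nu+m-n)
\]
on $\PP^1$, of order less than $n$, which satisfy the following condition for each $i$. In the coordinate $t=X/Y-p_i$ we have
\[
L(t^z)=\sum_{j\ge0}P_j(z)\,t^{z+k},\qquad k=j+a_i+1-n,
\]
and
\[
P_j^\sharp(z):=P_j(z)\,\frac{[z+k]_k}{[z]_{-k}}\quad\mbox{ is a polynomial divisible by }[z-\mu_i]_{a_i-1-j}.
\]
Note that the $P^\sharp_j$ are polynomials exactly when $L$ has no pole at $p_i$.

For $L\ne0$ let $r=n-1-\ord L$. For each $i$ we have $r=\min_j(a_i+j-\deg P_j^\sharp)$. Let $j_i$ be the least $j$ attaining this minimum. The leading coefficient of $L$ vanishes at $p_i$ to order $\deg P^\sharp_{j_i}=a_i+j_i-r$, which is at least $\max(0,a_i-1-j_i)$. Its degree is at most $m-n+2\ord L=N-4-2r$. Hence
\begin{equation}\label{symbol}
0\le r<n,\qquad j_i\ge\max(\lfloor r/2\rfloor,\,r-a_i),\qquad \sum j_i\le(s-2)r-4 .
\end{equation}

\begin{thm}\label{cremona}
{\rm (a)} Let $\alpha$ be a type and $D_i=a_ip_i$. There is a linear injection $H(\alpha,D)\to\cL(\alpha,\langle\alpha,\cdot\,\rangle)$. It sends $(x-y)^rG$, with $G(t,t)\neq0$, to an operator of order $n-1-r$ with leading coefficient $\pm r!\,G(t,t)$.

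{\rm (b)} Let $\rho_j$ be a simple root for which $0<\lambda(\rho_j)<(\alpha,\rho_j)$ does not hold. Then there is a linear injection
\[
\cL(\alpha,\lambda)\to\cL(s_j\alpha,\lambda\circ s_j)
\]
preserving the numbers $r,j_1,\ldots,j_s$.
\end{thm}
\begin{proof}
(a) Here $\nu=n-1$ and $\mu_i=n-a_i$. Send $x^by^c$ to
\[
(-1)^bX^cY^{m-1-c}\,\partial_X^{\,n-1-b}\partial_Y^{\,b},
\]
acting on homogeneous functions of degree $n-1$. This rule commutes with translations. By Euler's identity it sends $(x-y)^rg(y)$ to $(-1)^rr!\,g(t)\,\partial_t^{n-1-r}$; here we may allow negative powers of $Y$. This gives injectivity and the leading coefficient.

Translate $p_i$ to $0$ and put $a=a_i$. An element of $H(\alpha,D)$ is a combination of monomials $x^by^c$ with $b\ge a$ or $c\ge a$. Such a monomial contributes only to $j=b+c-a\ge0$, and it contributes $\pm[n-1-z]_b[z+k]_c$ to $P_j^\sharp$. This polynomial vanishes at every integer from $n-1-b-c$ to $n-1$, except $n-1-b$. In particular it vanishes at $n-a,\ldots,n-2-j$, as required.

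(b) First consider $s_i$ with $i\geq1$, and put $a=a_i$, $\mu=\mu_i$. A common zero of $[z+k]_k$ and $[z-\mu]_{a-1-j}$ would give $0<-\mu<2a-n$, which is excluded. So $P_j$ is divisible by the product $[z]_{n-a-1-j}[z-\mu]_{a-1-j}$. Let
\[
L'=(X-p_iY)^{n-2a-\mu}\circ L\circ(X-p_iY)^{\mu}.
\]
At $p_i$ we get $P_j'(z)=P_j(z+\mu)$, so $L'$ satisfies the condition with $(a,\mu)$ replaced by $(n-a,-\mu)$. At the other points $L$ is only multiplied on each side by a power series. Multiplication by $t$ on the left, respectively on the right, replaces $P_j^\sharp(z)$ by $(z+k)P^\sharp_{j-1}(z)$, respectively by $(z+1)P^\sharp_{j-1}(z+1)$. So the other conditions are preserved. The source of $L'$ is $\cO(\nu-\mu)$, its order is that of $L$, and its leading coefficient is that of $L$ times $(X/Y-p_i)^{n-2a}$. This proves the claim for $s_i$.

Now consider $s_0$. Translate $p_i$ to $0$ and put $l=m-n-k$. Regularity of $L$ at $0$ and at $\infty$ says that $P_j$ is divisible by $[z]_{-k}$ and by $[\nu-z]_{-l}$. A common zero of these would give $0<\nu+1<n-m$, which is excluded. So $P_j=[z]_{-k}[\nu-z]_{-l}\,T_j(z)$ for a polynomial $T_j$, and $L$ is induced by the element
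\[
\sum_j X^{(k)}Y^{(l)}\,T_j(X\partial_X)
\]
of the Weyl algebra. Here $X^{(k)}$ means $X^k$ for $k\ge0$ and $\partial_X^{-k}$ for $k<0$, and likewise for $Y$. The same formulas show that an element inducing $L$ is unique modulo the left ideal generated by $X\partial_X+Y\partial_Y-\nu$. Apply the Fourier automorphism
\[
X\mapsto\partial_Y,\quad Y\mapsto-\partial_X,\quad \partial_X\mapsto-Y,\quad\partial_Y\mapsto X .
\]
It commutes with translations, so we obtain an operator $L':\cO(-\nu-2)\to\cO(-\nu-2+n-m)$ which does not depend on $i$. The triple $(k,l,T_j(z))$ becomes $(-l,-k,\pm T_j(z+\nu+1))$, and $-l=j+a_i+1-m$. Since $P_j^\sharp=[z+k]_k[\nu-z]_{-l}T_j$, we find
\[
P_j'^{\,\sharp}(z)=\pm P_j^\sharp(z+\nu+1).
\]
Thus $\mu_i$ is replaced by $\mu_i-\nu-1=-\lambda(s_0\rho_i)$, while $r$ and $j_i$ do not change.
\end{proof}

From now on in this section $s=5$; smaller values are included by allowing $a_i=0$. The vector $\chi=(2,2;1,1,1,1,1)$ has $q(\chi)=1$ and $(\chi,V)=0$, so it is fixed by $W$. The inequalities \eqref{symbol} force $r\ge3$ and $r-a_i\le j_i\le r-2$. Therefore $n\geq4$ and $a_i\geq2$, that is
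\begin{equation}\label{positive}
\cL(\alpha,\lambda)\ne0\ \Longrightarrow\ \alpha-2\chi\mbox{ is a non-negative combination of the }\rho_j .
\end{equation}
In particular the curve always exists for at most four spaces.

A positive real root $\beta$ is \emph{resonant} for the type $\alpha$ if $\langle\alpha,\beta\rangle>0$ and $\langle\beta,\alpha\rangle>0$. For $\lambda=\langle\alpha,\cdot\,\rangle$ this says $0<\lambda(\beta)<(\alpha,\beta)$.

\begin{prop}\label{resonance}
Let $\alpha$ be a type with $n<m$ and $h(\alpha)>0$. If $\alpha$ has a resonant root, then it has a removable root.
\end{prop}
\begin{proof}
If $a_i>n$, then $\rho_i$ is removable. So assume $a_i\le n$ for all $i$. Then $\rho_0$, $\rho_i$ and $\rho_0+\rho_i$ are not resonant, and resonant roots satisfy \eqref{rootbound}.

\smallskip\noindent\emph{Step 1: choice of the root.}
On $V$ we have $q(n,m;c)=\sum(c_i-n/2)^2-n^2/4$. Let $\cC\subset V$ be the convex cone defined by $q<0$, $n>0$. Then $(\xi,\gamma)<0$ for $\xi\in\cC$ and $0\neq\gamma\in\overline{\cC}$. The walls $(\,\cdot\,,\beta)=0$ of the real roots are locally finite in $\cC$, because $q$ is positive definite on the orthogonal of a point of $\cC$. The vector $\omega=(2,3;1,1,1,1,1)$ lies in $\cC$, and $(\omega,\gamma)=-n_\gamma$ on $V$.

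We claim that if $\xi\in\cC$ and $(\xi,\beta)\le0$ for all resonant $\beta$, then $(\xi,\alpha)\le0$. Only finitely many positive real roots have $(\xi,\beta)>0$, since their walls meet the segment from $\xi$ to $\omega$. Reflect $\xi$ repeatedly in a simple root with which it has positive product. Each step uses the current image of one of these roots and eliminates it. So we reach $w\in W$ with $(w\xi,\rho_j)\le0$ for all $j$. None of the roots used is resonant, so Theorem \ref{cremona} applies at each step. Then \eqref{positive} gives $(w\xi,w\alpha)\le0$, as claimed.

Let $\xi_\tau=\alpha-2\chi+\tau\omega$, so that $(\xi_\tau,\gamma)=(\alpha,\gamma)-\tau n_\gamma$ on $V$. Let $\theta>0$ be the supremum of $(\alpha,\beta)/n_\beta$ over the resonant roots. It is finite, by local finiteness at $\omega$. If $\tau\ge\theta$ and $\xi_\tau\in\cC$, the claim gives
\[
2q(\xi_\tau)=(\xi_\tau,\alpha)+\tau(\xi_\tau,\omega)\le-\tau(n-4+2\tau).
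\]
Now $n\geq4$, and $\xi_\tau\in\cC$ for $\tau\gg0$. By continuity $\xi_\theta\in\cC$, and the inequality holds for $\tau=\theta$. By local finiteness the supremum is attained, say at $\beta=(n',m';c)$. We will show that $\beta$ is removable. Put
\[
u=\langle\alpha,\beta\rangle\geq1,\qquad v=\langle\beta,\alpha\rangle\geq1,\qquad\mbox{so that } u+v=\theta n' .
\]

\smallskip\noindent\emph{Step 2: two estimates.}
Let $\kappa=\max(2-\theta,0)$ and
\[
\xi=(n^*,m^*;a^*)=\alpha+(0,\theta;0)-\kappa\chi .
\]
Thus $\xi=\xi_\theta$ if $\theta\le2$, and $\xi=\xi_\theta-(\theta-2)\chi$ otherwise. In both cases $(\xi,\cdot\,)=(\xi_\theta,\cdot\,)$ on $V$, $q(\xi)\le-\theta n^*/2$, and $n^*,m^*>0$. For $\gamma\in V$ a direct computation gives
\begin{align*}
2n'\langle\alpha,\gamma\rangle&=2un_\gamma+n'(\xi,\gamma)+n\{\beta,\gamma\},\\
2n'\langle\gamma,\alpha\rangle&=2vn_\gamma+n'(\xi,\gamma)-n\{\beta,\gamma\}.
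\end{align*}
A positive real root $\rho$ with $(\xi,\rho)>0$ is not resonant, by the choice of $\theta$. So for such a root
\begin{equation}\label{signs}
\{\beta,\rho\}\ge0\Rightarrow\langle\rho,\alpha\rangle\le0,\qquad
\{\beta,\rho\}\le0\Rightarrow\langle\alpha,\rho\rangle\le0,
\end{equation}
and $\{\beta,\rho\}\neq0$.

Let $t_0=n^*/n'$. The first entry of $\xi-t_0\beta$ is zero and $(\xi,\beta)=0$, so
\[
|a^*-t_0c|^2=q(\xi-t_0\beta)\le t_0^2-t_0(u+v)/2 .
\]
Hence $t_0\ge(u+v)/2\ge1$, and $n\ge n'$. Moreover $m'\ge n'$. Otherwise $n'\ge2$, and $u-v=mn'-nm'>n\ge2t_0\ge u+v$.

Put $\phi(t)=t^2-t-|a^*-tc|^2$, so that $\phi(t_0)\ge0$. We have $|c|^2=n'm'+1$ and $(a^*-t_0c)\cdot c=u+\kappa(m'-n')-t_0$. Therefore
\[
\phi(t_0+\epsilon)=\phi(t_0)+\epsilon\,\big(2u-1+2\kappa(m'-n')\big)-\epsilon^2n'm' .
\]
Taking $\epsilon=\kappa(m'-n')/(n'm')$, we find $t\ge1$ with
\[
|a^*-tc|^2\le\Big(t-\frac12\Big)^2-E^2,\qquad E=\sqrt{\frac14+\frac{\kappa^2(m'-n')^2}{n'm'}}\ .
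\]
Two applications of the Cauchy--Schwarz inequality now show that, if $z\in\mathbb{R}^5$ and $K=c\cdot z\ge|z|$, then
\begin{equation}\label{cs}
a^*\cdot z\ \ge\ tK-|z|\sqrt{(t-\tfrac12)^2-E^2}\ \ge\ \frac K2+E\sqrt{K^2-|z|^2}.
\end{equation}

\smallskip\noindent\emph{Step 3: $\beta$ is exceptional.}
Suppose not. Since $\overline\cC$ is convex, $\beta$ has an exceptional summand $\rho$. Let $\gamma=\beta-\rho\ne0$. By (Q1), $\langle\rho,\gamma\rangle\ge0$ and $\langle\gamma,\rho\rangle\ge0$. So $q(\gamma)=-(\rho,\gamma)\le0$, whence $n_\gamma,m_\gamma>0$ and $(\xi,\rho)=-(\xi,\gamma)>0$. Also $\langle\rho,\beta\rangle\geq1$ and $\langle\beta,\rho\rangle\ge1$. As $\beta$ satisfies \eqref{rootbound}, this excludes $\rho=\rho_0,\rho_i,\rho_0+\rho_i$, so $n_\rho,m_\rho\ge1$.

Let $\Delta=\{\beta,\rho\}$, so that $0<|\Delta|\le(\rho,\gamma)$. Put
\[
(b,y,B)=\begin{cases}(n_\rho,\ n_\rho/n',\ \langle\rho,\alpha\rangle)&\mbox{if }\Delta>0,\\
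(m_\rho,\ m_\rho/m',\ \langle\alpha,\rho\rangle)&\mbox{if }\Delta<0.\end{cases}
\]
Then $0<y<1$, and $B\le0$ by \eqref{signs}. Let $z=c_\rho-yc$ and $g=y|\Delta|$. One of the first two entries of $\rho-y\beta$ is zero, and so
\[
|z|^2=q(\rho-y\beta)\le(1-y)^2-g,\qquad c\cdot z\ge1-y,\qquad\sum z_i=-g/b .
\]
In particular $g<1$. Now $B$ equals $yv+a\cdot z$ or $yu+a\cdot z$, and $a_i=a_i^*+\kappa$. By \eqref{cs},
\[
B>\frac12+E\sqrt g-\frac{\kappa g}{b}.
\]
We show that the right hand side is non-negative, which is a contradiction.

If $b\ge2$, it is at least $\frac12+\frac12\sqrt g-g>0$. Let $b=1$. Then $\Delta=m'n_\rho-n'm_\rho$ is positive, because $m'\ge n'$. So $g\le m'/n'-1$, and $E^2\ge\frac14+T^2/(1+g)$ with $T=\kappa g\le2g$. We may assume $T>\frac12$, hence $g>\frac14$. It is enough to check that
\[
\frac{T^2}{1+g}-T+\frac{1-g}4\le0 .
\]
This convex function of $T$ is negative at $T=\frac12$. At $T=2g$ it equals $(1-g)\big(\frac14-\frac{2g}{1+g}\big)$, which is negative too.

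\smallskip\noindent\emph{Step 4: $\alpha_-\onto\beta$.}
Let $\sigma$ be the generic rank of a map from $\alpha_-$ to $\beta$. It is not zero, as $u>0$. Suppose that $\eta=\beta-\sigma\ne0$. By (Q1), (Q2) and (Q4),
\[
\langle\alpha-\sigma,\sigma\rangle\ge0\ge\langle\alpha-\sigma,\eta\rangle,\qquad\{\sigma,\beta\}>0 .
\]
The last inequality gives $m_\sigma>0$. Also $m_\eta\ge0$, for otherwise $n_\sigma<n'\le n$ and $\langle\alpha-\sigma,\eta\rangle>0$. So $y=m_\eta/m'$ lies in $[0,1)$, and
\[
\eta-y\beta=(1-y)\eta-y\sigma=(d,0;z),\qquad d=\sum z_i=\{\sigma,\beta\}/m'>0 .
\]
It follows that $(a-c_\sigma)\cdot z\le0$. Since $c_\sigma=(1-y)c-z$ and $a\cdot z\ge a^*\cdot z$, we get
\begin{equation}\label{rank}
a^*\cdot z+|z|^2\le(1-y)K,\qquad\mbox{where } K=c\cdot z=\langle\beta,\eta\rangle-y .
\end{equation}

Suppose $a^*\cdot z\le0$. Then $(\xi,\sigma)=m^*d-2a^*\cdot z>0$. So $\sigma$ has a summand $\rho$ with $(\xi,\rho)>0$, necessarily exceptional. From $\alpha_-\onto\rho\into\beta$ we get $\langle\alpha,\rho\rangle\ge1$ and $\{\beta,\rho\}<0$, against \eqref{signs}.

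Thus $a^*\cdot z>0$. Then $z\neq0$ and $K>0$. As $K+y$ is an integer, $K\ge1-y$, and \eqref{rank} gives $|z|<K$. By \eqref{cs}, $a^*\cdot z\ge K-|z|^2/(2K)$. Together with \eqref{rank} this yields
\[
yK+|z|^2\le\frac{|z|^2}{2K}.
\]
If $y\ge\frac12$ this contradicts $|z|<K$. If $y<\frac12$ it contradicts $K>\frac12$.

\smallskip\noindent\emph{Step 5: $\beta\into\alpha_+$.}
Let $\sigma\neq0$ be the generic rank of a map from $\beta$ to $\alpha_+$, and suppose $\eta=\beta-\sigma\ne0$. Now $\langle\sigma,\alpha-\sigma\rangle\ge0\ge\langle\eta,\alpha-\sigma\rangle$ and $\{\eta,\beta\}>0$. The latter gives $n_\sigma>0$. So $y=n_\eta/n'$ lies in $[0,1)$, and $\eta-y\beta=(0,d;z)$ with $d>0$. Again \eqref{rank} holds, this time with $K=c\cdot z=\langle\eta,\beta\rangle-y$. If $a^*\cdot z\le0$, then $(\xi,\sigma)=n^*d-2a^*\cdot z>0$. An exceptional summand $\rho$ of $\sigma$ then has $(\xi,\rho)>0$, $\langle\rho,\alpha\rangle\ge1$ and $\{\beta,\rho\}>0$, against \eqref{signs}. If $a^*\cdot z>0$, the last paragraph of Step 4 applies word for word.
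\end{proof}

In the absence of resonances we will need the following observation.

\begin{lem}\label{residue}
Let $F=(x-y)^rG\in\cP_n\otimes\cP_m$. Suppose that $G(t,t)$ has the maximal possible degree $n+m-2-2r$. Suppose also that, for each of its zeros $p$, the initial form of $G$ at $(p,p)$ is symmetric and not divisible by $x-y$. Then $n=m$.
\end{lem}
\begin{proof}
The restriction of $(\partial_xG-\partial_yG)/G$ to the diagonal has no poles in $\CC$. At infinity it is $(n-m)/t+O(t^{-2})$.
\end{proof}

\begin{prop}\label{noresonance}
Let $\alpha$ be a type with $n\ne m$, $q(\alpha)\ge3$ and no resonant roots. Then $h(\alpha)=0$.
\end{prop}
\begin{proof}
Suppose $h(\alpha)>0$, and let $D$ be osculating.

\smallskip\noindent\emph{Step 1: Cremona reduction.}
Reflect $\alpha$ repeatedly in a simple root with which it has positive product. The roots used are images of positive roots, so Theorem \ref{cremona} applies at each step. By \eqref{positive} the process stops, at some $w\alpha=(\bar n,\bar m;\bar a)$ with $2\bar a_i\le\bar n\le\bar m$ and $\bar a_i\le a_i$. With $\delta_i=\chi-(0,0;e_i)$ and $\omega=\chi+(0,1;0)$ we have
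\[
w\alpha-2\chi=d_0\omega+\sum_{i\ge1} d_i\delta_i,\qquad d_0=\bar m-\bar n,\quad d_i=\bar n/2-\bar a_i,
\]
and
\[
3\le q(\alpha)=4-d_0^2-2\sum_{0\le i<j}d_id_j .
\]
If $\bar n$ were odd, $d_1,\ldots,d_5$ would all be at least $\frac12$, which is impossible. So the $d_i$ are integers, and up to order there are two cases:
\[
\mbox{(I)}\ \ w\alpha=(2k,2k;k,k,k,k,2),\ k\ge2;\qquad
\mbox{(II)}\ \ w\alpha=(6,7;3,3,3,3,3).
\]
Take $0\ne F\in H(\alpha,D)$. Let $L\in\cL(w\alpha,\lambda)$ be its image, where $\lambda=\langle\alpha,w^{-1}\cdot\,\rangle$, and let $r,j_i$ be the invariants of $L$. Then $F=(x-y)^rG$, and $G(t,t)$ has order $a_i+j_i-r$ at $p_i$.

In case (I), \eqref{symbol} forces $r$ to be odd, $j_i=(r-1)/2$ for $i\le4$, and $j_5=r-2$. So $L$ has even order $2g$ and leading coefficient a multiple of $\prod_{i\le4}(t-p_i)^g$. Suppose $g>0$. At $p_i$, $i\leq4$, we have $P_j=0$ for $j<j_i$ by degree reasons, and $P_{j_i}$ is a multiple of $[z]_g[z-\mu_i]_g$. Thus $L$ is Fuchsian, with these indicial polynomials. As an operator on $\cO(\nu)$ it is non-singular at infinity, so its exponents there are $-\nu,\ldots,2g-1-\nu$. The Fuchs relation
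\[
4g(g-1)+g\sum_{i\le4}\mu_i+\binom{2g}2-2g\nu=3\binom{2g}2
\]
gives $\sum_{i\le4}\mu_i=2\nu+2$, that is $\lambda(\delta_5)=0$. But with $\delta=w^{-1}\delta_5$ we have $\alpha=2\chi+(k-2)\delta$. Hence $\lambda(\delta_5)=2(n_\delta-m_\delta)$, and this is not zero because $n\ne m$. So $g=0$, which means $r=2k-1$ and $j_1=k-1$.

In case (II) put $k=3$. By \eqref{symbol}, either $r=3$ and all $j_i=1$, or $r=5$, all $j_i\ge2$ and $\sum j_i\le11$.

Summing up, $2\le k\le a_1$, and each non-zero $F\in H(\alpha,D)$ satisfies one of the following:
\begin{itemize}
\item[(A)] $r=3$ and $j_i=1$ for all $i$;
\item[(B)] $r=2k-1$ and $j_1=k-1$;
\item[(C)] $k=3$, $r=5$, $j_1=3$ and $j_i=2$ for $i>1$.
\end{itemize}

\smallskip\noindent\emph{Step 2: deformation of one grid.}
Work in coordinates centred at $(p_i,p_i)$, with $a=a_i$ and $J=(x^a,y^a)$. A non-zero form of degree $a+j$ in $J$ has at most $2j+2$ monomials. So it vanishes on the diagonal to order at most $2j+1$. Consequently, for $1\le\ell\le a$, there is up to scalars a unique form $\Phi_\ell\in J$ of degree $a+\ell-1$ divisible by $(x-y)^{2\ell-1}$, and it is skew. If $r=2\ell-1$ and $j_i=\ell-1$, the initial form of $F$ at $(p_i,p_i)$ is a multiple of $\Phi_\ell$. Thus Lemma \ref{residue} excludes (A).

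Now centre the coordinates at $p_1$, put $a=a_1$, and deform the equation of $D_1$ to $t^a+\epsilon t^{a-k}$. Since $h(\alpha)>0$, there is a power series $F+\epsilon F'+\cdots$ with coefficients in $\cP_n\otimes\cP_m$ and $F\ne0$ which vanishes on the deformed grids. Then $F\in H(\alpha,D)$, the polynomial $F'$ vanishes on $D_i\times D_i$ for $i>1$, and $F'\equiv\psi(F)$ modulo $J$. Here
\[
\psi:J\to\CC[x,y]/J,\qquad\psi(x^aA+y^aB)=x^{a-k}A+y^{a-k}B .
\]
This map is $\CC[x,y]$-linear and commutes with the exchange of $x$ and $y$. The skew form $\Psi=\psi(\Phi_k)$, of degree $a-1$, vanishes on the diagonal to order exactly one. Indeed, write $\Phi_k=x^aA+y^aB$. Then $A(1,1)\ne0$, since otherwise $\Phi_k/(x-y)$ would lie in $J$ and vanish to too high an order. Moreover
\[
\Psi(x,1)=\Phi_k(x,1)-(x^a-x^{a-k})A(x,1).
\]

Suppose $F$ satisfies (B). Then the initial form of $F'$ at $(p_1,p_1)$ is a non-zero multiple of $\Psi$. As $F'(t,t)$ has at least $N-1$ zeros, $F'=(x-y)G'$. The polynomial $G'(t,t)$ has order exactly $a_1-2$ at $p_1$ and at least $a_i-1$ at the other points. Its degree is at most $N-6$, so equality holds throughout. In particular, for $i>1$ the initial form of $F'$ at $(p_i,p_i)$ is a multiple of $x^{a_i}-y^{a_i}$. Lemma \ref{residue}, applied to $F'$, gives $n=m$, a contradiction.

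Suppose $F$ satisfies (C). Its initial form $\Theta$ at $(p_1,p_1)$ has degree $a+3$. The symmetric part of $\Theta$ lies in $J$ and is divisible by $(x-y)^6$. No non-zero symmetric form of this degree in $J$ is divisible by $(x-y)^7$, so that part equals $b\,(x-y)\Phi_3$ for some $b\in\CC$. Now $F'$ has multiplicity at least $a_i$ at each $(p_i,p_i)$. On the diagonal, $F'$, $F'/(x-y)$ and $F'/(x-y)^2$ successively have at least $N$, $N-5$ and $N-6$ zeros. For the last count we use that, once $F'$ is divisible by $(x-y)^2$, it has multiplicity at least $a_i+1$ for $i>1$. The degrees are at most $N-4$, $N-6$ and $N-8$, so $(x-y)^3$ divides $F'$. The symmetric part of the degree $a$ component of $F'$ is
\[
b\,(x-y)\Psi+b'(x^a+y^a)
\]
for some $b'\in\CC$. It is divisible by $(x-y)^3$, so $b'=b=0$. Hence $\Theta$ is skew, and Lemma \ref{residue}, applied to $F$, again gives $n=m$.
\end{proof}

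\begin{thm}\label{final}
Let $\Lambda_1,\ldots,\Lambda_s\subset\PP^n$, with $s\le5$, be generic linear spaces of dimensions $a_i-1$, where $1\le a_i\le n-1$. There is a rnc maximally secant to them if and only if {\rm (H)} holds and we are not in the case
\[
s=5,\qquad \sum a_i=2n+2,\qquad 2\le a_i\le n-2\ \mbox{ for all } i .
\]
\end{thm}
\begin{proof}
By Lemma \ref{criterion} and Propositions \ref{necessary} and \ref{selfass}, it is enough to prove that a type with $s=5$ which satisfies (H) and $h(\alpha)>0$ has $n=m$. We use induction on $N$. Suppose that $n\ne m$.

We claim that $\alpha$ has a removable root. For $n<m$ this follows from Propositions \ref{noresonance} and \ref{resonance}. For $n>m$ these propositions give a root $\rho$ removable from $s_0\alpha$. By Lemma \ref{remove}, the first two entries of $s_0\alpha-\rho$ are positive. So in the generic representations of dimensions $\rho$ and $(s_0\alpha-\rho)_\pm$ the map $U\to\bigoplus Q_i$ is injective. On such representations the Gale transform $(U\to Q_i)\mapsto(U^\perp\to Q_i^*)$ acts on dimensions by $s_0$. By \eqref{extformula} it preserves Ext, reversing the arguments. Hence $s_0\rho$ is exceptional and removable from $\alpha$, and the claim is proved.

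Let then $\rho$ be removable from $\alpha$. By Lemma \ref{remove}, $\alpha-\rho$ satisfies (H) and $h(\alpha-\rho)>0$. By induction its first two entries are equal. Corollary \ref{persist} now gives $n=m$, a contradiction.
\end{proof}

\section{Applications}\label{app}

\subsection{An existence test for any number of spaces}

Theorem \ref{cremona} gives a numerical test. Start from $(\alpha,\langle\alpha,\cdot\,\rangle)$, possibly after subtracting removable roots, and apply permitted reflections. If at some stage \eqref{symbol} has no solution, then the curve exists. We illustrate this on cases left open in \cite{CC07} and \cite{CC09}.

Take $n+3$ spaces of codimension two. Here $\lambda(\rho_i)=-1$, so we may apply every $s_i$ with $i\ge1$. We reach $(n,1;1,\ldots,1)$ with $\lambda(\rho_0)=-3$. After $s_0$ the first entry is $1$, and \eqref{symbol} has no solution. So the curve exists for every $n\geq3$.

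Take one space of each dimension $0,\ldots,n-2$. For $n=6$ the curve exists by \eqref{positive}. For $n=7$ the root $(1,2;e_4+e_5+e_6)$ is removable, and it leaves $(6,10;1,2,3,3,4,5)$. Apply $s_5,s_6,s_0,s_3,s_4,s_0,s_2$ in this order. The values of $\lambda$ on the roots used are $-2,-1,3,0,0,-3,-4$, and $(\alpha,\rho_0)=2$ at the third step, so all steps are permitted. We reach $(2,2;1,0,1,1,2,1)$, for which \eqref{symbol} has no solution.

\subsection{Obstructions not detected by (H)}

\begin{prop}\label{isotropic}
Let $k\ge3$. The following generic configurations satisfy {\rm (H)}, but have no maximally secant rnc:
\begin{itemize}
\item[(i)] four $\PP^{k-1}$'s and a line in $\PP^{2k}$;
\item[(ii)] four $\PP^{3k-1}$'s, a $\PP^{2k-1}$ and a line in $\PP^{4k}$.
\end{itemize}
\end{prop}
\begin{proof}
The type is $\alpha=k\delta+(0,0;2e_s)$, where $\delta=(2,2;1,1,1,1,0)$ or $\delta=(4,10;3,3,3,3,2,0)$. In both cases $q(\delta)=0$. We check that $\langle\sigma,\delta\rangle>0$ for all $\sigma\into\delta$ other than $0$ and $\delta$. The kernels of the generic representation are four lines in $\CC^2$ in case (i), where the check is immediate. In case (ii) they are four lines and a plane in $\CC^4$. A subspace of dimension $r\in\{1,2,3\}$, containing $\ell$ of the lines and meeting the plane in dimension $d$, has $4r-3\ell-2d>0$, as needed.

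So the generic representation of dimension $\delta$ is stable for $\langle\,\cdot,\delta\rangle$, and $\delta$ is a Schur root. In a direct sum of $k$ non-isomorphic such representations, every subrepresentation has $\langle\sigma,\delta\rangle\ge0$, with equality only for the partial sums. Add a generic map to $\CC^2$ as the last map. It has rank two on each non-zero partial sum. For a subrepresentation with $n_\sigma>0$, the number $\langle\sigma,\alpha\rangle$ is therefore at least $k$ or at least $4$. This proves (H).

As $\delta$ is an isotropic Schur root, $k\delta$ has $k$ summands \cite[Theorem 3.8]{Sch}. So every representation $M$ of dimension $k\delta$ has $\dim\Ext(M,M)=\dim\Hom(M,M)\ge k$. By \eqref{extformula}, at least $k$ independent elements of $\cP_n\otimes\cP_m$ vanish on the first $s-1$ grids. They vanish on the diagonal by degree reasons. So the last grid imposes at most two conditions on them, and $h(\alpha)\ge k-2>0$.
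\end{proof}

\section{Final remarks}\label{remarks}

\subsection{Six or more spaces}

The second family of Proposition \ref{isotropic} has $m\ne n$. So for $s\ge6$ condition (H) and self-association are not the only obstructions. Our proof does not extend as it stands, since it relies on \eqref{positive}, which is special to $s=5$. It would be interesting to know whether every further exception to (H) comes from a self-associated type or from an isotropic Schur root.

\subsection{Uniqueness}

When the curve exists, the dominance of the map in Lemma \ref{criterion} shows that the maximally secant rnc's form a family of dimension $q(\alpha)-3$. For $q(\alpha)=3$ our method does not give their number, and this number is not invariant under $W$. Six points and six lines in $\PP^3$ have types in the same orbit, but they determine one and six twisted cubics respectively \cite[Section 3]{CC07}.

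\end{document}
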